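\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, latexsym, hyperref, ytableau}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Koh}{{\sf Koh}}
\newcommand{\SetKoh}{{\sf SetKoh}}
\newcommand{\KKoh}{{\sf KKoh}}
\newcommand{\G}{\mathfrak{G}}

\begin{document}
\pagestyle{plain}

\title{Set-valued Kohnert Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kohnert's rule generates the monomials of a Schubert polynomial by moving the cells of a Rothe diagram.
Two extensions to Grothendieck polynomials have been conjectured, one by C.~Ross and A.~Yong and one by C.~Robichaux, and both are known to fail.
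We prove a Kohnert rule for all Grothendieck polynomials.
As in C.~Monical's set-valued skyline fillings, our objects consist of anchors, which obey the classical rule, together with free cells.
We also show that the Ross--Yong rule never overcounts, and that our rule extends to Lascoux polynomials and to all northwest diagrams.
\end{abstract}

\maketitle

\section{Introduction}

Schubert polynomials $\mathfrak{S}_w$ represent the Schubert classes in the cohomology of the flag variety, and Grothendieck polynomials $\G_w$ do the same in $K$-theory \cite{LS82}.
One of the oldest combinatorial models for $\mathfrak{S}_w$ is due to A.~Kohnert \cite{Kohnert}: start with the Rothe diagram of $w$, move its cells upward by a single rule, and record the diagrams that appear.
Kohnert proved that this procedure produces key polynomials from left-justified diagrams.
The Schubert case was proved by R.~Winkel \cite{Winkel99, Winkel02} and by S.~Assaf \cite{Assaf}.

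The corresponding problem in $K$-theory has remained open.
C.~Ross and A.~Yong \cite{RossYong} allowed a moving cell to leave a ghost behind, and conjectured that the resulting diagrams generate both Lascoux polynomials and Grothendieck polynomials.
J.~Pan and T.~Yu \cite{PanYu} proved the Lascoux case.
However, C.~Robichaux \cite{Robichaux} found that the Grothendieck case fails in $S_8$.
She proposed a revised rule with additional moves, and proved both rules for $321$-avoiding permutations.
Recently, A.~St.~Dizier \cite{StDizier} showed that the revised rule can both overcount and undercount.
Thus, although $\G_w$ has other combinatorial formulas, such as that of \cite{FK}, to our knowledge no correct extension of Kohnert's rule has been given.

The purpose of this paper is to give one.
We borrow the guiding idea from C.~Monical \cite{Monical}, who carried the set-valued tableaux of A.~Buch \cite{Buch} over to skyline fillings.
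She singles out one \emph{anchor} in each box, imposes the classical conditions on the anchors alone, and treats the remaining \emph{free} entries separately, one column at a time.
In the same way, we introduce no new moves.
Our anchors form an ordinary Kohnert diagram, and the ordinary Kohnert diagrams also decide which free cells may be added.

\subsection{Background}
Let $s_i$ exchange $x_i$ and $x_{i+1}$, and define the operators
\[ \partial_i = \frac{1-s_i}{x_i-x_{i+1}}, \qquad \tilde\partial_i = \partial_i(1+\beta x_{i+1}), \qquad \tau_i = \partial_i\, x_i(1+\beta x_{i+1}). \]
For $w \in S_n$, the \emph{Grothendieck polynomial} $\G_w$ is determined by $\G_{n\cdots 21} = x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$ and $\G_{ws_i} = \tilde\partial_i \G_w$ whenever $w(i) > w(i+1)$.
For a weak composition $\gamma$, the \emph{Lascoux polynomial} \cite{Lascoux} is determined by $\Omega_\gamma = x^\gamma$ when $\gamma$ is a partition and $\Omega_\gamma = \tau_i\Omega_{s_i\gamma}$ whenever $\gamma_i<\gamma_{i+1}$.
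At $\beta = 0$ these become the Schubert and key polynomials.

A \emph{diagram} $D$ is a finite set of cells $(r,c)$, where $r$ is the row, $c$ is the column, and row 1 is at the top.
We write $D_c = \{r : (r,c) \in D\}$ and $x^D = \prod_{(r,c)\in D} x_r$, and we let $s_iD$ be $D$ with rows $i$ and $i+1$ exchanged.
The \emph{Rothe diagram} of $w$ and the \emph{key diagram} of $\gamma$ are
\[ D(w) = \{(r,c) : c<w(r),\ r<w^{-1}(c)\}, \qquad D(\gamma) = \{(r,c) : c \leq \gamma_r\}. \]
Both are \emph{northwest}: if $(r',c)$ and $(r,c')$ are cells with $r<r'$ and $c<c'$, then so is $(r,c)$.

A \emph{Kohnert move} takes the rightmost cell of a row to the first empty position above it in its column, if there is one.
Let $\Koh(D)$ be the set of \emph{Kohnert diagrams} of $D$, namely those obtained from $D$ by zero or more moves, and let $\mathfrak{K}_D = \sum_{T\in\Koh(D)} x^T$.
We will use the following published forms of Kohnert's rule.

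\begin{theorem}\label{thm:classical}
Set $\beta=0$.
\begin{enumerate}
\item $\mathfrak{K}_{D(w)} = \G_w$ for every permutation $w$ \cite{Winkel99, Winkel02, Assaf}.
\item $\mathfrak{K}_{D(\gamma)} = \Omega_\gamma$ for every weak composition $\gamma$ \cite{Kohnert}.
\item If $D$ is northwest, row $i$ is empty, and row $i+1$ is not, then $\mathfrak{K}_D = \tau_i \mathfrak{K}_{s_iD}$ \cite{AABE}.
\end{enumerate}
\end{theorem}

\subsection{Definition of Set-Valued Kohnert Diagrams}
A \emph{set-valued diagram} is a pair $(T,\Gamma)$ of disjoint diagrams.
The cells of $T$ are \emph{anchors} and the cells of $\Gamma$ are \emph{free cells}.
A \emph{selection} is a subset $\Sigma \subseteq \Gamma$ with at most one cell in each column.
A diagram $F$ \emph{realizes} $\Sigma$ if, for every column $c$,
\begin{itemize}
\item[(R1)] $F_c = T_c$ when $\Sigma$ has no cell in column $c$, and
\item[(R2)] $F_c = (T_c \setminus \{a\}) \cup \{b\}$ for some $a \in T_c$ with $a<b$, when $(b,c) \in \Sigma$.
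\end{itemize}
In other words, each selected free cell takes the place of some anchor above it.

\begin{definition}\label{defn:setKoh}
A set-valued diagram $(T,\Gamma)$ is a \emph{set-valued Kohnert diagram} of $D$ if each of its selections is realized by a Kohnert diagram of $D$.
We write $\SetKoh(D)$ for the set of these.
\end{definition}

The empty selection forces $T \in \Koh(D)$, and conversely $(T,\varnothing) \in \SetKoh(D)$ for every $T\in\Koh(D)$.
Figure \ref{fig:1432} lists $\SetKoh(D(w))$ for $w = 1432$.

\begin{figure}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c||l|l|}
\hline
$T_2$ & $T_3$ & choices of $\Gamma$ & contribution \\ \hline
$\{2,3\}$ & $\{2\}$ & $\varnothing$ & $x_2^2x_3$ \\
$\{2,3\}$ & $\{1\}$ & $\Gamma\subseteq\{(2,3)\}$ & $x_1x_2x_3(1+\beta x_2)$ \\
$\{1,3\}$ & $\{1\}$ & $\Gamma\subseteq\{(2,2)\}$ & $x_1^2x_3(1+\beta x_2)$ \\
$\{1,2\}$ & $\{2\}$ & $\Gamma\subseteq\{(3,2)\}$ & $x_1x_2^2(1+\beta x_3)$ \\
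$\{1,2\}$ & $\{1\}$ & $\Gamma\subseteq\{(3,2),(2,3)\}$ & $x_1^2x_2(1+\beta x_2)(1+\beta x_3)$ \\ \hline
\end{tabular}
\caption{The eleven set-valued Kohnert diagrams of $D(1432)$, grouped by their anchors. The last column sums to $\G_{1432}$.}
\label{fig:1432}
\end{figure}

\subsection{Main Results}
Our main theorem is that set-valued Kohnert diagrams generate Grothendieck polynomials, with no cancellation and no restriction on $w$.

\begin{theorem}\label{thm:main}
For every permutation $w$,
\[ \G_w = \sum_{(T,\Gamma) \in \SetKoh(D(w))} \beta^{|\Gamma|} x^Tx^\Gamma. \]
\end{theorem}

We deduce this from a more general statement, which says that Kohnert's rule implies its own $K$-analogue.
Let $[k]=\{1,\dots,k\}$ and let $\omega_k$ be multiplication by $x_1\cdots x_k$.
A \emph{word} $W$ is a finite sequence of the letters $\tau_1,\dots,\tau_{n-1},\omega_0,\dots,\omega_n$.
It has a polynomial $W(1)$, obtained by applying its letters to $1$ from right to left.
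It also has a diagram $D(W)$, defined as follows.
The empty word has the empty diagram, $D(\tau_iW) = s_iD(W)$, and $D(\omega_kW)$ has first column $[k]$ followed by the columns of $D(W)$.

\begin{theorem}\label{thm:words}
Suppose that $W(1)$ specializes to $\mathfrak{K}_{D(W)}$ at $\beta=0$. Then
\[ W(1) = \sum_{(T,\Gamma) \in \SetKoh(D(W))} \beta^{|\Gamma|} x^Tx^\Gamma. \]
\end{theorem}

Every northwest diagram $D$ has a natural word $W_D$, which is empty if $D$ is.
If $D_1=[k]$ for some $k\geq0$, let $W_D = \omega_kW_{D'}$, where $D'$ is $D$ with its first column deleted.
Otherwise, take the least $i$ with $i \notin D_1$ and $i+1 \in D_1$, and let $W_D = \tau_iW_{s_iD}$.
In this case row $i$ is empty, so $s_iD$ is again northwest.
This is P.~Magyar's recursion \cite{Magyar}, in the $K$-theoretic form studied by K.~M\'esz\'aros, L.~Setiabrata, and A.~St.~Dizier \cite{MSS, SS}.

\begin{corollary}\label{cor:northwest}
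For every northwest diagram $D$, the generating function of $\SetKoh(D)$ is $W_D(1)$.
For every weak composition $\gamma$, the generating function of $\SetKoh(D(\gamma))$ is $\Omega_\gamma$.
\end{corollary}

Finally, our rule completes that of Ross and Yong.
Let $\KKoh(D)$ be their set of diagrams, recalled in section 4, and regard ghosts as free cells.

\begin{theorem}\label{thm:RY}
For every diagram $D$, we have $\KKoh(D) \subseteq \SetKoh(D)$.
In particular, each coefficient predicted by the Ross--Yong rule is at most the corresponding coefficient of $\G_w$.
\end{theorem}

In section 2, we give a labeling algorithm that expands $W(1)$ for an arbitrary word $W$.
In section 3, we compare this algorithm with Definition \ref{defn:setKoh} and prove Theorems \ref{thm:main} and \ref{thm:words}.
Section 4 proves Theorem \ref{thm:RY} and exhibits a diagram that the Ross--Yong rule misses, and section 5 poses two questions.

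\section{Labeling a Column}

For $u \in S_n$, we call $1,\dots,n$ \emph{labels} and say that label $\ell$ \emph{sits in row} $u(\ell)$.
Let $u*s_i = us_i$ if $u(i)<u(i+1)$, and let $u*s_i=u$ otherwise.
The $\tau_i$ satisfy the braid relations and $\tau_i^2=\tau_i$, see \cite{Lascoux} and \cite[Section 5]{Monical}.
Thus there is an operator $\tau_u$, the product of the $\tau_i$ along any reduced word of $u$, and
\[ \tau_u\tau_i = \tau_{u*s_i}, \qquad \tau_u(1) = 1, \qquad \tau_i\tau_u = \begin{cases} \tau_{s_iu} & \text{if } u^{-1}(i)<u^{-1}(i+1), \\ \tau_u & \text{otherwise.} \end{cases} \]

A \emph{column} is a pair $(A,B)$ of disjoint subsets of $[n]$, the rows of its anchors and of its free cells.
Given $u$ and a column with $|A|=k$, we give a label to each row in two passes.
\begin{itemize}
\item[(L1)] Visit the rows $t \in A$ from bottom to top. Give row $t$ the smallest unused label $\ell \leq k$ with $u(\ell)\geq t$.
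\item[(L2)] Visit the rows $t \notin A$ from top to bottom. Give row $t$ the largest unused label $\ell>k$ with $u(\ell) \leq t$. If $t \in B$, require $u(\ell)<t$ instead.
\end{itemize}
If every row receives a label, the result is a permutation $u\cdot(A,B)$, which sends each label to its new row.
Otherwise $u\cdot(A,B)$ is undefined.
We abbreviate $u \cdot (A,\varnothing)$ to $u\cdot A$.

The pass (L1) is one step of S.~Mason's map from reverse tableaux to skyline fillings \cite{Mason}, which is also the map that Monical applies to anchors.
In a skyline filling, a label that misses one column misses all later columns.
In a Rothe diagram it may return, and the role of (L2) is to keep track of such labels.

\begin{proposition}\label{prop:column}
For $u \in S_n$ and $0 \leq k \leq n$, we have the equality of operators
\[ \tau_u\,\omega_k = \sum_{(A,B)} \beta^{|B|} \Big(\prod_{t \in A\cup B}x_t\Big)\, \tau_{u\cdot(A,B)}, \]
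where the sum runs over the columns with $|A|=k$ for which $u\cdot(A,B)$ is defined.
\end{proposition}

\begin{example}
For $u = 312$ and $k=1$, the proposition reads
\[ \tau_{312}\,x_1 = x_3\tau_{312} + x_2(1+\beta x_3)\tau_{213} + x_1(1+\beta x_3)\tau_{132} + \beta x_1x_2(1+\beta x_3)\tau_{123}. \]
Note that when $A=\{1\}$, a free cell in row 2 changes the result from $132$ to $123$.
\end{example}

At $\beta=0$, this is a case of the Chevalley formula of H.~Pittie and A.~Ram \cite{PittieRam}.
The two-row argument below is of Yang--Baxter type, in the spirit of \cite{BBBG, BSW}.

\begin{proof}[Proof of Proposition \ref{prop:column}]
Write $\Phi_u$ for the right side.
If $u$ is the identity, (L1) forces $A=[k]$ and (L2) forces $B = \varnothing$, so $\Phi_u = \omega_k$.
Thus by induction it suffices to show that $\tau_i\Phi_u = \Phi_{s_iu}$ whenever the labels $\ell = u^{-1}(i)$ and $m = u^{-1}(i+1)$ satisfy $\ell<m$.

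Put $x = x_i$ and $y=x_{i+1}$, and for an operator $Z$ put $Z^+ = \tau_iZ$.
The Leibniz rule gives $\tau_i f = (s_if)\tau_i + x(1+\beta y)\partial_i(f)$ for multiplication by a polynomial $f$, and so
\begin{equation}\label{eq:commute}
\begin{gathered}
\tau_i(xZ) = yZ^+ + x(1+\beta y)Z, \\
\tau_i(yZ^+) = -\beta xyZ^+, \qquad \tau_i(xyZ) = xyZ^+.
\end{gathered}
\end{equation}

Fix $A$ and $B$ outside rows $i$ and $i+1$.
This fixes the number of anchors in these two rows, and it contributes a weight that commutes with $\tau_i$.
Let $S$ and $S'$ be the corresponding parts of $\Phi_u$ and $\Phi_{s_iu}$ with this weight removed.
We will show $\tau_iS=S'$.

Until they reach rows $i$ and $i+1$, both passes run identically for $u$ and $s_iu$, and we may assume neither has failed.
Let $P$ be the set of all labels that sit below row $i+1$ and have not been used by (L1), with smallest element $p_1$.
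Let $Q$ be the set of all labels that sit above row $i$ and have not been used by (L2), with largest elements $q_1 \geq q_2$.
So that these exist, we pad $P$ with copies of $n+1$ and $Q$ with copies of $0$.
We now let (L1) take the smallest available label, failing if it exceeds $k$, and we let (L2) take the largest available label, failing if it is at most $k$.
This does not change the algorithm.
After rows $i$ and $i+1$, each pass depends only on the set of labels that it used in these rows.

Let $\langle p,q\rangle = \tau_v$, where $v$ is obtained by giving $p$ to row $i$ and $q$ to row $i+1$ and then completing both passes.
Let $\langle p,q\rangle=0$ if a failure occurs, either in these rows or later.
Then $\langle p,q\rangle^+$ is the operator obtained by giving the larger of the two labels to row $i$.

{\sf Two anchors.}
For both $u$ and $s_iu$, the two rows receive the two smallest elements of $P \cup\{\ell,m\}$.
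For $s_iu$, row $i+1$ receives $\min(p_1,\ell)$, which is the smallest of all.
Thus $S = xyM$ and $S' = xyM^+$ for some $M$, and $\tau_iS=S'$.

{\sf No anchors.}
If there are no free cells, the rows receive the two largest elements of $Q\cup\{\ell,m\}$, and for $s_iu$ the larger one goes to row $i$.
Let $M$ be the operator so obtained from $u$, and let $Y = \langle q_1,\max(q_2,\ell)\rangle$ and $Z = \langle q_1,\max(q_2,m)\rangle$.
Listing in order the cases of no free cell, a free cell in row $i$, a free cell in row $i+1$, and two free cells,
\begin{align*}
S &= M + \beta xZ + \beta yY^+ + \beta^2xyY, \\
S' &= M^+ + \beta xZ + \beta yZ^+ + \beta^2xyZ.
\end{align*}
By \eqref{eq:commute}, $\tau_i$ annihilates the sum of the last two terms of $S$, and it sends $\beta xZ$ to the sum of the last three terms of $S'$.

{\sf One anchor.}
Here $\langle p,q\rangle$ will always refer to an anchor in row $i$.
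If it is nonzero then $p\leq k<q$.
Hence $\langle p,q\rangle^+$ is the result of giving $p$ to an anchor in row $i+1$ and $q$ to row $i$.
For $h \in \{\ell,m\}$, let $p^h = \min(p_1,h)$ and $q^h = \max(q_1,h)$.
We list the anchor in row $i$, without and with a free cell, and then the anchor in row $i+1$, without and with a free cell:
\begin{align*}
S &= x\langle p^\ell,q^m\rangle + \beta xy\langle p^\ell,q^\ell\rangle + y\langle p^m,q^\ell\rangle^+ + \beta xy\langle p^m,q_1\rangle^+, \\
S' &= x\langle p^\ell,q^m\rangle + \beta xy\langle p^\ell,q^m\rangle + y\langle p^\ell,q^m\rangle^+ + \beta xy\langle p^\ell,q_1\rangle^+.
\end{align*}
By \eqref{eq:commute},
\[ \tau_iS - S' = \beta xy\big(\langle p^\ell,q^\ell\rangle - \langle p^m,q^\ell\rangle + \langle p^m,q_1\rangle - \langle p^\ell,q_1\rangle\big)^+. \]
If $\ell\leq k$, then either $q^\ell=q_1$, or $q_1<q^\ell\leq k$ and all four terms vanish.
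If $\ell>k$, then either $p^\ell=p^m$, or $k<p^\ell<p^m$ and all four terms vanish.
In every case the difference is zero.
\end{proof}

Now let $W$ be a word with $N$ letters of the form $\omega_k$, and let $(T,\Gamma)$ be a set-valued diagram inside $[n]\times[N]$.
Read $W$ from left to right while maintaining a \emph{state} $u \in S_n$, which is initially the identity.
At a letter $\tau_i$, replace $u$ by $u*s_i$.
At the $c$th letter of the form $\omega_k$, require $|T_c|=k$ and replace $u$ by $u\cdot(T_c,\Gamma_c)$.
We say $W$ \emph{accepts} $(T,\Gamma)$ if every step can be carried out.
We say $W$ accepts a diagram $F$ if it accepts $(F,\varnothing)$.

\begin{corollary}\label{cor:accepted}
For every word $W$,
\[ W(1) = \sum \beta^{|\Gamma|}x^Tx^\Gamma, \]
where the sum runs over the set-valued diagrams accepted by $W$.
\end{corollary}
\begin{proof}
Expand $W$ from left to right, using $\tau_u\tau_i=\tau_{u*s_i}$ and Proposition \ref{prop:column}.
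Then apply the result to $1$, using $\tau_u(1)=1$.
\end{proof}

\section{Anchors and Free Cells}

It remains to identify the accepted diagrams.
We do this in two steps, first reducing the free cells to the anchors, and then comparing the anchors with Kohnert diagrams.
Both steps use a description of the labeling by ranks.

For $0\leq j,t\leq n$, let $r_u(j,t)$ be the number of labels $\ell\leq j$ with $u(\ell)>t$.
We write $u\leq u'$ if $r_u(j,t) \leq r_{u'}(j,t)$ for all $j$ and $t$, which is the Bruhat order.
For a set $A$ of rows and $s \leq t$, let $A(s,t]$ be the number of $a \in A$ with $s<a\leq t$.
Passing from $u$ to $u*s_i$ changes only the ranks with $j=i$, and
\begin{equation}\label{eq:demazure}
r_{u*s_i}(i,t) = \min\big(r_u(i-1,t)+1,\ r_u(i+1,t)\big).
\end{equation}

\begin{lemma}\label{lem:ranks}
Let $|A|=k$. Then $v = u\cdot(A,B)$ is defined if and only if
\begin{align}
A(t,n] &\leq r_u(k,t) &&\text{for } 0\leq t\leq n, \text{ and} \label{eq:okA}\\
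A(b,n] &< r_u(k,b-1) &&\text{for } b\in B. \label{eq:okB}
\end{align}
In this case, for $j\leq k$, the rank $r_v(j,t)$ is the minimum of the terms
\begin{equation}\label{eq:low}
r_u(j,s)+A(t,s] \qquad (t\leq s\leq n).
\end{equation}
For $j\geq k$, it is the minimum of the terms
\begin{align}
& r_u(j,s)-A(s,t] && (0\leq s\leq t), \label{eq:high}\\
& r_u(j,b-1)-1-A(b,t] && (b\in B,\ b\leq t). \label{eq:free}
\end{align}
\end{lemma}
\begin{proof}
The pass (L1) succeeds exactly when, for each $t$, the labels $\ell\leq k$ sitting below row $t$ are at least as numerous as the anchors below row $t$.
This is \eqref{eq:okA}.
In the first $t$ rows there are $t-k+r_u(k,t)$ labels larger than $k$, and there are $t-k+A(t,n]$ rows without an anchor.
Thus, once the earlier rows have been served, (L2) serves a row $t\notin A \cup B$ exactly when \eqref{eq:okA} holds at $t$.
It serves a row $b\in B$ exactly when \eqref{eq:okB} holds.

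Let $j\leq k$.
Since (L1) prefers small labels, an anchor receives a label at most $j$ whenever one is available.
Hence
\[ r_v(j,t-1) = \min\big(r_v(j,t)+A(t-1,t],\ r_u(j,t-1)\big). \]
Iterating from $r_v(j,n)=0=r_u(j,n)$ gives \eqref{eq:low}.

Let $j\geq k$.
Since (L2) prefers large labels, a row without an anchor receives a label larger than $j$ whenever one is available.
The first $t$ rows of $v$ contain $t-j+r_v(j,t)$ such labels, and similarly for $u$.
Hence
\[ r_v(j,t) = \begin{cases} \min\big(r_v(j,t-1)-A(t-1,t],\ r_u(j,t)\big) & \text{if } t\notin B,\\ \min\big(r_v(j,t-1),\ r_u(j,t-1)-1\big) & \text{if } t\in B. \end{cases} \]
In the second case we may include $r_u(j,t)$ in the minimum as well, because $r_u(j,t-1)-1\leq r_u(j,t)$.
Iterating from $r_v(j,0)=j=r_u(j,0)$ gives \eqref{eq:high} and \eqref{eq:free}.
\end{proof}

It follows that the labeling is \emph{monotone}.
If $u\leq u'$, then $u*s_i\leq u'*s_i$.
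If moreover $u\cdot(A,B)$ is defined, then so is $u'\cdot A$, and $u\cdot(A,B)\leq u'\cdot A$.

The next lemma finds the anchor that a free cell should replace.

\begin{lemma}\label{lem:exchange}
Suppose $v=u\cdot(A,B)$ is defined and $b\in B$.
Then there is $a\in A$ with $a<b$ such that, for $A' = (A\setminus\{a\})\cup\{b\}$, the permutation $u\cdot A'$ is defined and $u\cdot A'\geq v$.
\end{lemma}
\begin{proof}
Let $k=|A|$ and $h(s) = r_u(k,s)-A(s,n]$.
Then $h(0)=0$, and $h(s)\geq0$ by \eqref{eq:okA}, and $h(b-1)\geq1$ by \eqref{eq:okB}.
Let $a$ be the largest integer with $1\leq a\leq b-1$ and $h(a-1)<h(b-1)$.
Then
\begin{equation}\label{eq:height}
h(a-1)<h(b-1)\leq h(s) \qquad\text{for } a\leq s<b.
\end{equation}
In particular $h(a-1)<h(a)$, which forces $a\in A$.
We have $A'(s,n]=A(s,n]+1$ for $a\leq s<b$, where $h(s)\geq1$, and $A'(s,n]=A(s,n]$ otherwise.
So $u\cdot A'$ is defined.
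We now show that every term defining $r_{u\cdot A'}(j,t)$ is at least $r_v(j,t)$.

Let $j\leq k$.
The term \eqref{eq:low} is smaller for $A'$ than for $A$ only when $t<a\leq s<b$, and then it is smaller by one.
In this case \eqref{eq:height} gives
\[ r_u(j,a-1)-r_u(j,s) \leq r_u(k,a-1)-r_u(k,s) \leq A(a-1,s]-1. \]
Hence $r_u(j,s)+A(t,s]-1 \geq r_u(j,a-1)+A(t,a-1] \geq r_v(j,t)$.

Let $j\geq k$.
The term \eqref{eq:high} is smaller for $A'$ than for $A$ only when $a\leq s<b\leq t$, and again it is smaller by one.
In this case \eqref{eq:height} gives
\[ r_u(j,s)-r_u(j,b-1) \geq r_u(k,s)-r_u(k,b-1) \geq A(s,b-1]. \]
Hence $r_u(j,s)-A(s,t]-1 \geq r_u(j,b-1)-1-A(b,t]$, which is at least $r_v(j,t)$ by \eqref{eq:free}.
\end{proof}

\begin{proposition}\label{prop:selections}
A word $W$ accepts $(T,\Gamma)$ if and only if each selection of $(T,\Gamma)$ is realized by a diagram that $W$ accepts.
\end{proposition}
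\begin{proof}
{\sf Acceptance gives realizations.}
Suppose $W$ accepts $(T,\Gamma)$ and let $\Sigma$ be a selection.
We build $F$ from left to right, keeping its state at least as large as the state $u$ of $(T,\Gamma)$.
If $\Sigma$ has no cell in column $c$, take $F_c=T_c$.
If $(b,c)\in\Sigma$, apply Lemma \ref{lem:exchange} to $u$, the column $(T_c,\Gamma_c)$, and $b$, and take $F_c=A'$.
By monotonicity, every step for $F$ is defined and preserves the inequality of states.
Thus $F$ is accepted, and it realizes $\Sigma$.

{\sf Realizations give acceptance.}
Suppose each selection is realized by an accepted diagram.
In particular $T$ is accepted, so its columns have the required sizes.
We prove the following statement by induction on the length of a prefix of $W$.
Here $c$ is the number of columns that the prefix reads, and $u_F$ is the state of an accepted diagram $F$ after the prefix.
\begin{quote}
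The state $u$ of $(T,\Gamma)$ after the prefix is defined.
Furthermore, for each $(j,t)$ there is a selection $\Sigma(j,t)$, contained in the first $c$ columns, with this property: every accepted $F$ that satisfies (R1) and (R2) for $\Sigma(j,t)$ in the first $c$ columns has $r_{u_F}(j,t)\leq r_u(j,t)$.
\end{quote}
This is clear for the empty prefix.
If the next letter is $\tau_i$, only $j=i$ needs attention.
We take the new $\Sigma(i,t)$ to be $\Sigma(i-1,t)$ or $\Sigma(i+1,t)$, according to which term attains the minimum in \eqref{eq:demazure} for $u$.

Suppose the next letter is $\omega_k$, and let $(A,B)=(T_{c+1},\Gamma_{c+1})$.
We first check that $v=u\cdot(A,B)$ is defined.
Given $t$, choose an accepted $F$ realizing $\Sigma(k,t)$.
Then $F_{c+1}=A$, and so
\[ A(t,n]\leq r_{u_F}(k,t)\leq r_u(k,t). \]
Given $b\in B$, choose an accepted $F$ realizing $\Sigma(k,b-1)\cup\{(b,c+1)\}$.
Since $b$ replaces an anchor above it,
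\[ A(b,n]+1 = F_{c+1}(b-1,n]\leq r_{u_F}(k,b-1)\leq r_u(k,b-1). \]
Thus \eqref{eq:okA} and \eqref{eq:okB} hold.

Now fix $(j,t)$ and a term of Lemma \ref{lem:ranks} that equals $r_v(j,t)$.
If it is a term \eqref{eq:low} or \eqref{eq:high} with index $s$, take the new selection to be $\Sigma(j,s)$.
Every $F$ under consideration has $F_{c+1}=A$, so its term with index $s$ is at most $r_v(j,t)$.
If it is a term \eqref{eq:free}, take the new selection to be $\Sigma(j,b-1)\cup\{(b,c+1)\}$.
Every $F$ under consideration has $F_{c+1}(b-1,t]=A(b,t]+1$.
Its term \eqref{eq:high} with $s=b-1$ is therefore
\[ r_{u_F}(j,b-1)-1-A(b,t] \leq r_u(j,b-1)-1-A(b,t] = r_v(j,t). \]
This completes the induction.
\end{proof}

We turn to the anchors.
The accepted diagrams without free cells play the role of the standard tableaux of V.~Lakshmibai, P.~Littelmann, and P.~Magyar \cite{LLM}, although we will not need their theory.

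\begin{proposition}\label{prop:kohnert}
A word $W$ accepts every Kohnert diagram of $D(W)$.
\end{proposition}
\begin{proof}
{\sf The diagram $D(W)$ is accepted.}
For a prefix of $W$, let $\pi$ be the ordinary product of the $s_i$ over its letters $\tau_i$.
If the next letter is $\omega_k$, the corresponding column of $D(W)$ is $A=\pi([k])$.
Both passes then leave every label of $\pi$ in its row, so $\pi\cdot A=\pi$.
Also $\pi s_i\leq\pi*s_i$.
By monotonicity and induction, the state of $D(W)$ is always defined and at least $\pi$.

Now let $T$ be accepted, and let $T'$ be obtained from $T$ by the Kohnert move from $(b,c)$ to $(a,c)$.
We must show that $T'$ is accepted.
Write $v\preceq v'$ if, for all $j$,
\begin{align*}
r_{v'}(j,t) &\geq r_v(j,t) &&\text{for } t\geq b, \text{ and}\\
r_{v'}(j,t) &\geq \min\big(r_v(j,t),\ r_v(j,b)+b-1-t\big) &&\text{for } t<b.
\end{align*}
We show that from column $c$ onward, the state $v'$ of $T'$ is defined and is related to the state $v$ of $T$ by $v \preceq v'$.

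{\sf The relation holds after column $c$.}
Before this column, $T$ and $T'$ have the same state $u$.
Let $A=T_c$ and $A'=T'_c$, so $A$ contains all the rows $a+1,\dots,b$.
Since $A'(t,n]\leq A(t,n]$, the permutation $v'=u\cdot A'$ is defined.
Let $v=u\cdot A$.
A term \eqref{eq:low} is smaller for $A'$ than for $A$ only when $a\leq t<b\leq s$, and then it equals
\[ r_u(j,s)+A(b,s]+b-1-t. \]
A term \eqref{eq:high} is smaller for $A'$ than for $A$ only when $s<a\leq t<b$, and then it equals
\[ r_u(j,s)-A(s,b]+b-1-t. \]
Both expressions are at least $r_v(j,b)+b-1-t$, and so $v\preceq v'$.

{\sf The relation is preserved.}
Suppose $v\preceq v'$.
By \eqref{eq:demazure}, $v*s_i\preceq v'*s_i$.
Next let $A$ be a column of $T$ to the right of column $c$, let $k=|A|$, and suppose $z=v\cdot A$ is defined.
Since $(b,c)$ was the rightmost cell of its row, $b\notin A$.
Therefore
\begin{equation}\label{eq:gap}
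A(s,b]\leq b-1-s \qquad\text{for } s<b.
\end{equation}
For $t<b$, this gives $A(t,n]\leq r_v(k,b)+b-1-t$.
Together with \eqref{eq:okA} for $v$, this shows that $v'\cdot A$ is defined.

Consider the term of index $s$ in the formula for $r_{v'\cdot A}(j,t)$.
If $r_{v'}(j,s)\geq r_v(j,s)$, the term is at least $r_z(j,t)$.
Otherwise $s<b$ and $r_{v'}(j,s)\geq r_v(j,b)+b-1-s$, and there are three cases.
\begin{itemize}
\item A term \eqref{eq:low} is at least $r_v(j,b)+A(t,b]\geq r_z(j,t)$, by \eqref{eq:gap}.
\item A term \eqref{eq:high} with $t\geq b$ is at least $r_v(j,b)-A(b,t]\geq r_z(j,t)$, by \eqref{eq:gap}.
\item A term \eqref{eq:high} with $t<b$ is at least $r_v(j,b)+b-1-t\geq r_z(j,b)+b-1-t$, since $A(s,t]\leq t-s$.
\end{itemize}
Thus $z\preceq v'\cdot A$.
It follows that $T'$ is accepted.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:words}]
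By Corollary \ref{cor:accepted} at $\beta=0$ and the hypothesis, the accepted diagrams $F$ have generating function $\mathfrak{K}_{D(W)}$.
By Proposition \ref{prop:kohnert} they include all of $\Koh(D(W))$, and so they are exactly the elements of $\Koh(D(W))$.
Then Proposition \ref{prop:selections} says that the accepted set-valued diagrams are exactly the elements of $\SetKoh(D(W))$.
Now apply Corollary \ref{cor:accepted} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We construct a word $W_w$ with $W_w(1)=\G_w$ and $D(W_w)=D(w)$.
For $n=1$, take the empty word.
For $n>1$, let $w^{-1}(1)=k+1$, and obtain $w'\in S_{n-1}$ by deleting the entry $1$ from $w$ and lowering the other entries by one.
Set
\[ W_w = \omega_k\,\tau_{k+1}\tau_{k+2}\cdots\tau_{n-1}\,W_{w'}. \]
The first column of $D(w)$ is $[k]$.
The remaining columns are those of $D(w')$ with all rows below row $k$ shifted down by one.
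Since row $n$ of $D(w')$ is empty, this shift is the effect of $s_{k+1}\cdots s_{n-1}$.
So $D(W_w)=D(w)$ by induction.

Let $\tilde w$ be $w$ with the entry $1$ moved to the end.
Then $\G_{\tilde w}=\omega_{n-1}\G_{w'}$, because this holds when $w'$ is the longest permutation and $\omega_{n-1}$ commutes with $\tilde\partial_1,\dots,\tilde\partial_{n-2}$.
Moving the entry $1$ back to its place and using $\tilde\partial_j\omega_j=\omega_{j-1}\tau_j$,
\[ \G_w = \tilde\partial_{k+1}\cdots\tilde\partial_{n-1}\,\omega_{n-1}\G_{w'} = \omega_k\,\tau_{k+1}\cdots\tau_{n-1}\G_{w'}. \]
So $W_w(1)=\G_w$ by induction.
By Theorem \ref{thm:classical}(1), Theorem \ref{thm:words} applies to $W_w$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:northwest}]
By construction $D(W_D)=D$.
If $D_1=[k]$, the cells of the first column never move and never block a move, so $\mathfrak{K}_D=\omega_k\mathfrak{K}_{D'}$.
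With Theorem \ref{thm:classical}(3), this shows that $W_D$ satisfies the hypothesis of Theorem \ref{thm:words}.

For a partition $\gamma$ with column lengths $k_1,k_2,\dots$, the word $\omega_{k_1}\omega_{k_2}\cdots$ has polynomial $\Omega_\gamma$ and diagram $D(\gamma)$.
For any other $\gamma$, choose $i$ with $\gamma_i<\gamma_{i+1}$ and prefix $\tau_i$ to a word for $s_i\gamma$.
Theorem \ref{thm:classical}(2) supplies the hypothesis of Theorem \ref{thm:words}.
\end{proof}

In particular, running $W_w$ decides membership in $\SetKoh(D(w))$ in a single pass from left to right, without listing any selections or Kohnert moves.

\begin{remark}\label{rmk:naive}
It is tempting to put each free cell in a common box with the nearest anchor above it, and to ask that every choice of one cell per box be a Kohnert diagram, as for tableau complexes \cite{KMY}.
This fails already in Figure \ref{fig:1432}.
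The anchors $T_2=\{1,2\}$ and $T_3=\{2\}$ admit the free cell $(3,2)$, but this cell must replace the anchor in row 1, since the columns $\{1,3\}$ and $\{2\}$ do not form a Kohnert diagram.
Monical meets a similar obstruction for skyline fillings \cite[Remark 2.5]{Monical}.
Her anchors are larger than the free entries that accompany them.
We use the opposite convention so that free cells agree with the ghosts of Ross and Yong.
\end{remark}

\section{The Ross--Yong Diagrams}

We recall the Ross--Yong moves in the form used in \cite{PanYu, Robichaux}, where a cell may not jump over a ghost.
Let $(T,\Gamma)$ be a set-valued diagram, and let $(b,c)$ be an anchor that is the rightmost cell of $T\cup\Gamma$ in its row.
Suppose the first position $(a,c)$ above it that is not an anchor exists and is empty.
A \emph{$K$-Kohnert move} takes the anchor from $(b,c)$ to $(a,c)$, and either leaves $(b,c)$ empty or makes it a free cell.
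The set $\KKoh(D)$ consists of everything obtained from $(D,\varnothing)$ by zero or more such moves.
Ross and Yong conjectured that its generating function is $\G_w$ when $D=D(w)$.

\begin{proof}[Proof of Theorem \ref{thm:RY}]
Since $(D,\varnothing)\in\SetKoh(D)$, it suffices to show that $\SetKoh(D)$ is closed under $K$-Kohnert moves.
Let $(T,\Gamma)\in\SetKoh(D)$, let $(T',\Gamma')$ result from the move from $(b,c)$ to $(a,c)$, and let $\Sigma$ be a selection of $(T',\Gamma')$.
Choose $F\in\Koh(D)$ that realizes the selection $\Sigma\setminus\{(b,c)\}$ of $(T,\Gamma)$.
Since $F\subseteq T\cup\Gamma$, it does not contain $(a,c)$, and it has no cell to the right of $(b,c)$.

If $(b,c)\in\Sigma$, then $F_c=T_c=(T'_c\setminus\{a\})\cup\{b\}$, so $F$ realizes $\Sigma$.
If $\Sigma$ has no cell in column $c$, then $F_c=T_c$, and the Kohnert move from $(b,c)$ turns $F$ into a diagram realizing $\Sigma$.

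Otherwise $\Sigma$ contains a cell $(g,c)\in\Gamma$, and $F_c=(T_c\setminus\{e\})\cup\{g\}$ for some $e\in T_c$ with $e<g$.
\begin{itemize}
\item If $e=b$, then $F_c=(T'_c\setminus\{a\})\cup\{g\}$, and $a<g$.
\item If $a<e<b$, the Kohnert move from $(b,c)$ in $F$ ends at $(e,c)$. The new column is $(T'_c\setminus\{a\})\cup\{g\}$, and $a<g$.
\item For any other $e$, the Kohnert move from $(b,c)$ in $F$ ends at $(a,c)$. The new column is $(T'_c\setminus\{e\})\cup\{g\}$.
\end{itemize}
In each case we obtain a Kohnert diagram of $D$ that realizes $\Sigma$.
The last assertion of the theorem now follows from Theorem \ref{thm:main}.
\end{proof}

Thus the Ross--Yong rule is correct for $w$ exactly when $\KKoh(D(w))=\SetKoh(D(w))$.
Similarly, Corollary \ref{cor:northwest} and the theorem of Pan and Yu \cite{PanYu} show that the two sets coincide for key diagrams.
The next example locates a missing diagram for one of Robichaux's counterexamples.

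\begin{example}\label{ex:missing}
Let $w=12375846$.
We draw columns 4, 5, and 6, since the others are empty, writing $\bullet$ for an anchor and $\circ$ for a free cell.
\[ \ytableausetup{boxsize=1.1em, centertableaux}
D(w) = \begin{ytableau} \, & \, & \, \\ \, & \, & \, \\ \, & \, & \, \\ \bullet & \bullet & \bullet \\ \bullet & \, & \, \\ \bullet & \, & \bullet \end{ytableau}
\hspace*{.8in}
E = \begin{ytableau} \bullet & \, & \, \\ \bullet & \bullet & \bullet \\ \, & \circ & \bullet \\ \bullet & \, & \, \\ \, & \, & \, \\ \, & \, & \, \end{ytableau} \]
The word $W_w$ reaches column 4 in state $45678321$, and it continues with $\omega_3\,\tau_4\,\omega_1\,\tau_2\tau_3\,\omega_2$.
For $E$, the states before columns 5 and 6 are $42187653$ and $23817654$.
The last of these admits the anchors $\{2,3\}$, so $E\in\SetKoh(D(w))$.

Only three set-valued diagrams lead to $E$ by a $K$-Kohnert move, and each has the free cell $(3,5)$.
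One has anchors $\{1,2,5\}$ in column 4.
This puts label 1 in row 2, so the free cell violates \eqref{eq:okB}.
The other two have an anchor at $(4,6)$, which violates \eqref{eq:okA} for the state $23817654$.
None of the three lies in $\SetKoh(D(w))$, and so $E\notin\KKoh(D(w))$ by Theorem \ref{thm:RY}.

This example also shows why Definition \ref{defn:setKoh} must consider several columns at once.
Without the free cell $(3,5)$, the state before column 6 begins with $24$, and the free cell $(4,6)$ is allowed.
Thus the anchors of $E$ admit each of $(3,5)$ and $(4,6)$, but not both.
\end{example}

\section{Questions}

Definition \ref{defn:setKoh} uses Kohnert moves only on diagrams without free cells.
The rules of \cite{RossYong} and \cite{Robichaux} instead apply moves to diagrams with ghosts.
We have not found a description of our set in that form.
Theorem \ref{thm:RY} shows that $K$-Kohnert moves may be used, and Example \ref{ex:missing} shows that they do not suffice.

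\begin{question}
Is there a finite list of local moves, independent of $w$, that generates $\SetKoh(D(w))$ from $D(w)$?
\end{question}

Our second question concerns $\beta=-1$.
Form a random diagram $U \subseteq [n]\times[n]$ by including each cell of row $r$ independently with probability $x_r$.
By Theorem \ref{thm:main}, $\G_w$ is the expected value of
\[ \chi_w(U)=\sum (-1)^{|\Gamma|}, \]
where the sum runs over $(T,\Gamma)\in\SetKoh(D(w))$ with $T\cup\Gamma\subseteq U$.
Clearly $\chi_w(U)=0$ if $U$ contains no Kohnert diagram of $D(w)$.
For $w=1432$, one can read from Figure \ref{fig:1432} that $\chi_w(U)=1$ for all other $U$.

\begin{question}
Is $\chi_w(U)=1$ whenever $U$ contains a Kohnert diagram of $D(w)$?
\end{question}

An affirmative answer would identify $\G_w$ at $\beta=-1$ with the probability that a random diagram contains a Kohnert diagram of $D(w)$.

\end{document}
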